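\documentclass[aps,onecolumn,showkeys]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Spinning Strings, Rotating Black Holes and the Exact Thresholds for Closed Timelike Geodesics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the exterior of a non-extremal Kerr black hole pierced by a spinning string contains a closed timelike geodesic, and exactly when it contains a nonlinearly stable one. Orbits of any eccentricity, inclination and winding number are allowed. For a Schwarzschild hole the stability threshold is $8m$ in the ratio of the spin parameter to the deficit angle parameter, whereas the known circular orbits require $6\sqrt6\,m$. For a hole that rotates against the closed orbits the threshold is set by a polar orbit. Above the threshold there are infinitely many families of stable closed timelike geodesics, and they reach arbitrarily far from the hole.
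\end{abstract}

\keywords{Closed Timelike Geodesics, Nonlinear Stability, Kerr Black Holes, Spinning Strings, Orbital Frequencies}

\maketitle

An observer on a closed timelike curve (CTC) returns to an event of his own past. If the curve is accelerated, one may hope that the fuel required makes the trip impossible in practice \cite{pfarr}. No such objection applies to a closed timelike geodesic (CTG), and a stable CTG cannot be dismissed as an orbit from which any small error leads to escape or capture. It is therefore of interest to know precisely when a spacetime has CTGs, and when it has stable ones.

General existence theorems were given by Tipler \cite{tipler}, Galloway \cite{galloway} and Guediri \cite{guediri}. They rest on compactness assumptions and do not address dynamical stability.

For exact solutions the following results are relevant here. a) CTGs occur in the cosmological models of Soares \cite{soares}, outside the van Stockum cylinder \cite{steadman}, and in the field of two Perjeons \cite{bonnor}. b) Their linear stability was examined by Rosa and Letelier \cite{rl2}, who found stable circles in the last two cases. c) The Kerr spacetime continued to negative radii has CTCs but no CTGs, as proved by Sanzeni \cite{sanzeni}. d) Cl\'ement, Gal'tsov and Guenouche \cite{clement} excluded CTGs from the Taub-NUT spacetime for a range of the Misner string parameter. They did so by estimating the coordinate time gained along a geodesic, an idea that we also use.

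The closest earlier work is that of Rosa and Letelier \cite{rl} on a Schwarzschild black hole of mass $m$ pierced by a spinning string \cite{deser}, with spin parameter $\alpha$ and deficit angle parameter $\beta$. They considered equatorial circles. In terms of $b=|\alpha|/\beta$, their result is that a circular CTG exists for $b>3\sqrt3\,m$ and is linearly stable for $b>6\sqrt6\,m$. Geodesics around a Kerr hole with a non-spinning string were studied in \cite{hackmann}. We shall need the range of the azimuthal frequency of bound Kerr orbits. This frequency is known in terms of elliptic integrals \cite{schmidt,fujita}. For equatorial orbits of energy less than the rest mass, Warburton, Barack and Sago \cite{wbs} identified its supremum as the frequency of the marginally bound circular orbit. We know of no corresponding bound for inclined orbits.

In this work we allow the hole to rotate and consider all CTGs. We find two explicit numbers $b_1<b_2$ such that CTGs exist if and only if $b>b_1$, and stable CTGs exist if and only if $b>b_2$. Stability is proved for the full geodesic equations. Necessity follows from sharp bounds on the azimuthal frequency of Kerr orbits of any inclination. Sufficiency follows from a construction of highly eccentric CTGs. The complete statement is collected after the derivation.

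Consider the metric
\begin{equation}
ds^2=\frac{\Delta}{\Sigma}(dT-a\sin^2\theta\,d\phi)^2
-\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dT\big]^2
-\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),
\qquad T=t-\alpha\varphi,\quad \phi=-\beta\varphi,
\label{metric}
\end{equation}
where $\Delta=r^2-2mr+a^2$, $\Sigma=r^2+a^2\cos^2\theta$, $|a|<m$, $\beta>0$, and $\varphi$ has period $2\pi$. We work in the exterior of the hole and of the string, $r>r_+=m+\sqrt{m^2-a^2}$, $0<\theta<\pi$. For $a=0$ this is the spacetime of \cite{rl}. In general it is locally Kerr, with the identification
\begin{equation}
(T,\phi)\sim(T+2\pi\alpha,\ \phi+2\pi\beta).
\label{ident}
\end{equation}
Reversing $\varphi$ if necessary, we take $\alpha>0$ and let $a$ have either sign. Future-directed CTGs will advance in $\phi$, so $a>0$ means that the hole rotates with them. Near the axis $g_{\varphi\varphi}>0$, so there are CTCs for every $\alpha>0$. From now on $m=1$.

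Define $w$, $y$ and $v_0$ by
\begin{equation}
w(3-w^2)=2a,\quad 1<w<2;\qquad y=1+\sqrt{1-a};\qquad
v_0^3(2-v_0)=a^2,\quad \tfrac32<v_0\le2 .
\label{radii}
\end{equation}
Their squares are the radii of the equatorial photon orbit, the equatorial marginally bound orbit and the polar marginally bound orbit \cite{bpt,teo}. Since $1.839^3\times0.161>1$, we have $v_0>1.839$. The two thresholds will be
\begin{equation}
b_1=w^3+a,\qquad
b_2=\begin{cases}
y^3+a, & a\ge0,\\[2mm]
\dfrac{v_0^{3/2}(v_0^2+v_0+2)}{2\big(\sqrt{2v_0-2}-\sqrt{2-v_0}\big)}, & a<0 .
\end{cases}
\label{thresholds}
\end{equation}

A future-directed timelike geodesic of unit mass has energy $E$, angular momentum $L$ (both referred to $T,\phi$) and Carter constant $Q$. Put $z=\cos\theta$ and
\[
C=Q+L^2,\quad K=Q+(L-aE)^2,\quad c=a^2(1-E^2),\quad
N=\frac{E(r^2+a^2)-aL}{\Delta},\quad W=\frac{L}{1-z^2}-aE .
\]
An overdot denotes $d/d\lambda=\Sigma\,d/ds$. The equations of motion are \cite{carter,mino}
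\begin{align}
\dot r^2&=R(r)=\Delta(N^2\Delta-r^2-K)=(E^2-1)r^4+2r^3-(C+c)r^2+2Kr-a^2Q,\label{R}\\
\dot z^2&=\Theta(z^2),\qquad \Theta(u)=Q-(C+c)u+cu^2=(1-u)(Q-cu)-L^2u,\label{Theta}\\
\dot\phi&=aN+W,\qquad \dot T=(r^2+a^2)N+a(1-z^2)W=E\Sigma+2rN,\label{Tphi}
\end{align}
together with $\ddot r=R'/2$. Future direction means $N>0$, and $K=\dot\theta^2+a^2z^2+(1-z^2)W^2\ge0$.

We call a geodesic \emph{bound} if it stays in the exterior and $r$ is constant or periodic, whatever the value of $E$. Its radial range is $[r_p,r_a]$. Angle brackets denote long-time averages in $\lambda$, and
\[
\Omega=\langle\dot\phi\rangle/\langle\dot T\rangle
\]
is the azimuthal frequency. By a CTG we mean a periodic timelike geodesic. A CTG is bound, and $T$ increases along it. Hence (\ref{ident}) shows that
\begin{equation}
\Omega=1/b\quad\text{for every CTG.}
\label{closure}
\end{equation}

We call a CTG $\gamma$ \emph{stable} if the following holds for every neighborhood of the rectangle $[r_p,r_a]\times[\theta_{\min},\theta_{\max}]$ that it spans: all timelike geodesics with initial position and velocity sufficiently close to those of $\gamma$ are complete, and $(r,\theta)$ stays in that neighborhood forever. This is the nonlinear form of the notion used in \cite{rl}, where a drift in $t$ and $\varphi$ is also allowed.

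We begin with the radial motion of a bound geodesic. The qualitative facts are known \cite{wilkins,teo}, but we need them in a particular form. At a zero of $R$,
\[
R'=2\Delta\,[\,2rEN-(r-1)N^2-r\,].
\]
Since $R'(r_p)\ge0$, we have $E>0$. With
\[
v=\sqrt r,\qquad n=N/E,
\]
the same inequality reads
\begin{equation}
E^{-2}\le 2n-(1-1/r)n^2=1+n^2/r-(n-1)^2\qquad\text{at } r=r_p,
\label{peri}
\end{equation}
with equality when $r$ is constant. Write $R=(r-r_p)(r-r_a)S(r)$. As $R(r_+)\ge0$, also $S(r_+)\ge0$.

Suppose that $E\ge1$. Then $S=(E^2-1)r^2+[2+(E^2-1)(r_p+r_a)]r+\text{const}$ increases for $r>0$, so $S>0$ in the exterior. This forces $r_p=r_a$, with $R''>0$ there and $R>0$ at every other exterior radius. Radial perturbations grow exponentially, and there are arbitrarily close geodesics that escape to infinity. Thus
\begin{equation}
\text{every stable CTG has } E<1 .
\label{stableE}
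\end{equation}
For $E\ge1$ we have equality in (\ref{peri}), which gives $n<2r/(r-1)$ and $|n-1|\ge n/v$. If $n\le1$, it would also give $N<1$, and hence $K=N^2\Delta-r^2<0$, which is impossible. Therefore
\begin{equation}
\frac{v}{v-1}\le n<\frac{2r}{r-1}\qquad(E\ge1).
\label{nhigh}
\end{equation}
Moreover $R'=0$ gives $C+c>2(E^2-1)r^2\ge2|c|$. It follows that $Q\ge\Theta(z^2)\ge0$.

Suppose instead that $E<1$. Then $c\ge0$, and (\ref{Theta}) gives $Q\ge0$. Now $S\to-\infty$ at infinity, so $R$ has three roots larger than $1$. The product of all four roots is $a^2Q/(1-E^2)$, so the fourth is nonnegative. The sum of their pairwise products then gives $C+c>3(1-E^2)\ge3c$. Hence for all energies
\begin{equation}
Q\ge0,\qquad C>2|c|,\qquad L\ne0 .
\label{basic}
\end{equation}
The last assertion holds because for $L=0$ we would have $\dot\theta^2=C-cz^2>C/2$, and the geodesic would hit the string.

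Still with $E<1$, set $\mu=-aL/E$, so that $n-1=(2r+\mu)/\Delta$. The inequality $n<v/(v-1)$ is equivalent to $\mu<M(v)$, where
\begin{equation}
M(v)=\frac{v^4-2v^3+a^2}{v-1},\qquad
M'(v)=(3v+1)(v-1)+\frac{1-a^2}{(v-1)^2}>0,\qquad M(v_0)=0 .
\label{M}
\end{equation}
It holds at $r_p$ by (\ref{peri}), and so along the whole orbit. From $R\ge0$ we get $K\le E^2(n^2\Delta-r^2)$, and therefore
\[
0\le a^2Q/E^2\le q(n):=a^2(n^2\Delta-r^2)-(r^2-n\Delta)^2 .
\]
If $v\le2$, then $dq/dn=2r\Delta[r-(r-2)n]>0$ for $0<n<v/(v-1)$. Also
\begin{equation}
q\Big(\frac{v}{v-1}\Big)=\frac{v^4\,[a^2-v^2(2-v)^2]}{(v-1)^2}.
\label{q}
\end{equation}
So either $v>2$ or $v(2-v)<|a|$. We conclude that at every point of the orbit
\begin{equation}
0<n<\frac{v}{v-1},\qquad v>1+\sqrt{1-|a|},\qquad K\le E^2(n^2\Delta-r^2)\qquad(E<1).
\label{nlow}
\end{equation}

We turn to the polar motion. The velocity $\dot\phi$ is arbitrarily large on orbits that pass near the string, so it can be controlled only on average. Let
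\[
\rho=\Big\langle\frac{L}{1-z^2}\Big\rangle,\qquad Z=\langle z^2W\rangle=\rho-L-aE\langle z^2\rangle .
\]
Since $\Theta(0)\ge0>\Theta(1)$, we can write $\Theta=(u_0-u)(D-cu)$ with $0\le u_0<1$ and $D=C+c(1-u_0)$. By (\ref{basic}), $D-cu>0$ on $[0,1]$. Define $\ell>0$ by
\begin{equation}
\ell^2=D-c=C-cu_0=\frac{L^2}{1-u_0}.
\label{ell}
\end{equation}
The motion is $z=\sqrt{u_0}\sin\chi$ with $\dot\chi=\sqrt{D-cz^2}$. If a bar denotes the uniform average in $\chi$ and $u=z^2$, then
\[
\langle f(u)\rangle=\overline{f\omega}/\overline{\omega},\qquad \omega=(D-cu)^{-1/2},\qquad
\overline u=u_0/2,\qquad \overline{|L|/(1-u)}=\ell .
\]

For $c\ge0$ the weight $\omega$ is nondecreasing in $u$, so $\langle u\rangle\ge\overline u$. Bounding the weight by its extreme values gives $\rho^2\le(D-c)D/(D-cu_0)$. Since $C(D-cu_0)-(D-c)D=c^2u_0(1-u_0)\ge0$, we obtain
\begin{equation}
\rho^2\le C,\qquad \langle z^2\rangle\ge u_0/2\qquad(c\ge0).
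\label{cpos}
\end{equation}

For $c<0$ the weight decreases. Let $f$ be convex, with $f(0)\le0$ and $\overline f=0$. Then $f\le0$ up to some $u_1\in[0,u_0]$ and $f>0$ beyond it, so $\overline{f\omega}=\overline{f\,(\omega-\omega(u_1))}\le0$. The choice $f=|L|/(1-u)-\ell$ gives $|\rho|\le\ell$. The choice $f=\ell|L|/(1-u)+2cu-C$ is also admissible. Indeed $\overline f=0$ by (\ref{ell}), and with $x=\sqrt{1-u_0}$,
\[
f(0)=-(1-x)[\ell^2+c(1+x)]\le0,
\]
because $\ell^2\ge C>2|c|$. Hence $\rho^2\le\ell|\rho|\le C-2c\langle z^2\rangle\le C+2a^2E^2\langle z^2\rangle$.

Direct expansion gives $K-\langle W\rangle^2-2aEZ=C+2a^2E^2\langle z^2\rangle-\rho^2$. We have thus shown that every bound geodesic satisfies
\begin{equation}
\langle W\rangle^2+2aEZ\le K .
\label{key}
\end{equation}

We can now bound the frequency. For $i=1,2$ and $B=b_i-a$, Eq.~(\ref{Tphi}) gives
\begin{equation}
F_i:=\langle\dot T-b_i\dot\phi\rangle=E\,\langle(r^2-aB)n\rangle-\big(B\langle W\rangle+aZ\big).
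\label{F}
\end{equation}
The inequality $\Omega<1/b_i$ is equivalent to $F_i>0$. We prove $F_1>0$ for $E\ge1$, and then $F_2>0$ for $E<1$, treating the two signs of $a$ separately.

First let $E\ge1$ and $B=w^3$. From $2EB\langle W\rangle\le\langle W\rangle^2+E^2B^2$ and (\ref{key}), the last bracket in (\ref{F}) is at most $(K+E^2B^2)/2E$. Eliminating $K$ and $E$ by means of $R=0$ and the equality in (\ref{peri}), we find
\[
2F_1/E\ge G_1(n):=2(2r^2-aB)n-(\Delta+r^2-r)n^2-B^2 .
\]
The function $G_1$ is concave, so it suffices to examine the ends of the interval (\ref{nhigh}). Using $B+2a=3w$ and writing $\tau=v-1$, we have
\begin{align}
(r-1)^2\,G_1\Big(\frac{2r}{r-1}\Big)&=4r^3-(3wr-w^3)^2=(r-w^2)^2(4r-w^2)\ge0,\nonumber\\
\tau^2\,G_1\Big(\frac{v}{v-1}\Big)&=(1+\tau)^4(1+2\tau^2)-\psi^2,\qquad
\psi=a+b_1\tau=\tfrac12w\,[\,3(1+\tau)-w^2(1-\tau)\,].
\label{end}
\end{align}
Clearly $\psi>-1$. For $0<\tau\le2/3$, maximizing over $w>0$ gives
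\[
\psi\le(1+\tau)^2(1-\tau^2)^{-1/2}<(1+\tau)^2\sqrt{1+2\tau^2}.
\]
For $\tau\ge2/3$, $\psi$ increases with $w\in[1,2]$, so
\[
\psi\le7\tau-1<(1+\tau)^2(\tau+\tfrac23)<(1+\tau)^2\sqrt{1+2\tau^2}.
\]
The middle inequality holds because the cubic is convex, with value $100/27>11/3$ and slope $65/9>7$ at $\tau=2/3$. Thus (\ref{end}) is positive, and $F_1>0$.

Next let $E<1$ and $a\ge0$, so that $B=y^3$ and $a=y(2-y)$. We claim that
\begin{equation}
B\langle W\rangle+aZ\le\frac{y}{2E}\,(K+E^2y^4).
\label{pro}
\end{equation}
If $Z\ge0$, this follows from (\ref{key}), from $y>1$, and from $2Ey^2\langle W\rangle\le\langle W\rangle^2+E^2y^4$. If $Z<0$, the left side is negative because $\langle W\rangle<0$. To see this, note that $W<0$ when $L<0$, while for $L>0$ the function $W$ increases with $z^2$ and hence $Z\ge\langle z^2\rangle\langle W\rangle$. Combining (\ref{nlow}), (\ref{F}) and (\ref{pro}), we obtain
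\[
2F_2/E\ge\langle G_2\rangle,\qquad G_2(n):=2(r^2-ay^3)n-y(n^2\Delta-r^2+y^4).
\]
Again $G_2$ is concave in $n$, and $v>y$ by (\ref{nlow}). At the ends of the allowed interval we have $G_2(0)=y(v^4-y^4)>0$ and
\[
(v-1)^2\,G_2\Big(\frac{v}{v-1}\Big)=2v^5(v-1)-yv^4(2v-3)-y^3(2v-y)^2\ge2v^4(v-1)(v-y)>0,
\]
where we used $0<y(2v-y)\le v^2$. Hence $F_2>0$.

The remaining case is $E<1$ and $h:=-a>0$. If $L<0$, then $\dot\phi=-h(N-E)-|L|/(1-z^2)$ is negative. This is immediate when $|L|\ge hE$, and otherwise it follows from $\Delta(N-E)=2rE-h|L|>0$. So $\Omega<0$ and there is nothing to prove. If $L>0$, then $0<\mu<M(v)$, and along the orbit
\begin{equation}
\delta:=v-v_0>0,\qquad \frac{2r}{\Delta}<\nu:=n-1<\frac1{v-1}.
\label{retro}
\end{equation}
Introduce the constants
\begin{equation}
\ell_0=\sqrt{\frac{2v_0^3}{v_0-1}},\qquad \eta=\sqrt{\frac{2-v_0}{2(v_0-1)}},\qquad
\kappa=\frac{v_0^2+v_0+2}{8(1-\eta)} .
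\label{const}
\end{equation}
In terms of them, $b_2=2\kappa\ell_0$, $h=(v_0-1)\ell_0\eta$ and $b_2h=4\kappa v_0^3\eta$. From $v_0>1.839$ we get $\eta^2<0.161/1.678<0.31^2$, and so $\kappa<3/2$. From $\eta\ge2-v_0$ we get $8\eta\ge(2-v_0)(3+v_0)$, that is, $\kappa\ge1$.

We need estimates for $\rho$ and $\langle z^2\rangle$. Both come from the identity
\begin{equation}
R/\Delta=E^2(\Delta\nu^2+2r)-(1-E^2)r^2-C .
\label{RC}
\end{equation}
Together with (\ref{cpos}), it gives at every point of the orbit
\begin{equation}
b_2\rho/E\le\kappa(C/E^2+\ell_0^2)\le\kappa(\Delta\nu^2+2r+\ell_0^2).
\label{rhobound}
\end{equation}
At $r_p$, Eqs.~(\ref{RC}), (\ref{peri}) and (\ref{retro}), with $\Delta<(r-1)^2$, give
\[
C/E^2\ge r+(\Delta\nu-2r)\nu+r(r-1)\nu^2>r+\frac{4r^3}{(r-1)^3}>r+4+\frac{12}{r}>10 .
\]
Hence $\ell^2\ge C-c>C/2>5E^2$, and by (\ref{ell}), $a^2(1-u_0)/2\le\min\{\mu^2/10,\,1/2\}$. If $\delta\le1/5$, then $M'<11$ on $[v_0,v]$, so $\mu<11\delta$. If $\delta>1/5$, then $1/2<13\delta^2$. In either case (\ref{cpos}) yields
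\begin{equation}
a^2\langle z^2\rangle\ge a^2/2-13\delta^2 .
\label{zbound}
\end{equation}
Inserting (\ref{rhobound}) and (\ref{zbound}) in $F_2$, with the last form of $\dot T$ in (\ref{Tphi}), we find
\begin{equation}
F_2/E\ge\langle H(v,\nu)-13\delta^2\rangle,\qquad
H=r^2+2r(1+\nu)+b_2h\nu+\frac{a^2}2-\kappa(\Delta\nu^2+2r+\ell_0^2).
\label{H}
\end{equation}

It remains to bound $H$ from below. In the range (\ref{retro}),
\[
\partial_\nu H\le b_2h-(4\kappa-2)v_0^2
=-\frac{v_0^2(v_0-1)}{2(1-\eta)}\,\big[\,v_0+2-\eta(v_0^2+2v_0+4)\,\big]<0,
\]
since $\eta<1/3$ and $v_0\le2$. Therefore $H\ge H_*(v):=H(v,1/(v-1))$, where
\begin{align}
H_*&=v^4+\frac{2v^3+b_2h}{v-1}+\frac{a^2}2-\kappa\,[\,C_*(v)+\ell_0^2\,],\nonumber\\
C_*&=\frac{\Delta}{(v-1)^2}+2v^2=(v+1)^2+2v^2-\frac{1-a^2}{(v-1)^2}.
\label{Cstar}
\end{align}
Put $\tau_0=v_0-1$. Then $C_*(v_0)=\ell_0^2$ and $C_*'(v_0)=4v_0^2(2\tau_0-1)/\tau_0^2$. Substitution of (\ref{const}) gives
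\[
H_*(v_0)=0,\qquad
H_*'(v_0)=\frac{3v_0^2}{2\tau_0(1-\eta)}\,\big[\,2\tau_0^2+\tau_0+1-\eta(3\tau_0^2+4\tau_0+5)\,\big].
\]
As $\eta<0.31$, the bracket exceeds $1.07\tau_0^2-0.24\tau_0-0.55$. This polynomial is positive at $\tau_0=0.839$ and increases from there, so $H_*'(v_0)>0$. Since $C_*''\le6$, we also have $H_*''\ge12v^2+4-6\kappa>30$ for $v\ge v_0$. Thus $H_*\ge15\delta^2$, and (\ref{H}) gives $F_2>0$.

To combine the three cases we check that $b_2>b_1$. For $a\ge0$ we have $y(3-y^2)-2a=-y(y-1)^2<0$, so $y>w$. For $a<0$ we have $b_2\ge2\ell_0\ge2\sqrt{27/2}>7>w(3+w^2)/2=b_1$. We have proved that
\begin{equation}
\Omega<1/b_1\ \text{ for every bound geodesic},\qquad \Omega<1/b_2\ \text{ if in addition } E<1 .
\label{bounds}
\end{equation}
By (\ref{closure}) and (\ref{stableE}), there is no CTG for $b\le b_1$ and no stable CTG for $b\le b_2$.

We now show that both conditions are sufficient. The equatorial circle of radius $r$ with $\Omega=1/(r^{3/2}+a)$ is a geodesic, and it is timelike for $r>w^2$ \cite{bpt}. For $b>b_1$, the choice $r=(b-a)^{2/3}$ makes $t$ constant and gives a CTG. When $a=0$ it is the curve found in \cite{rl}. This circle is unstable when it lies inside the innermost stable circular orbit, so other curves are needed to reach $b_2$. We use zoom-whirl orbits \cite{gk}, which wind many times near a marginally bound orbit and then make a long excursion. Spatially periodic orbits of this kind are familiar \cite{levin}. Here the duration of the excursion must also be tuned, so that the orbit closes in time.

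Assume for the moment that $a\ne0$, and let $v$ now be a parameter in the open interval $I$ with ends $y$ and $v_0$. Take
\[
E=1,\qquad L=-M(v)/a,\qquad C=C_*(v).
\]
Then $n=v/(v-1)$ and $R=R'=0$ at $r=v^2$, and $a^2Q$ equals (\ref{q}). That expression is positive between $1+\sqrt{1-|a|}$ and $1+\sqrt{1+|a|}$. This interval contains $v_0$ and has $y$ as an end, so $Q>0$ on $I$. Also $L>0$ on $I$, by (\ref{M}). These are the marginally bound spherical orbits \cite{teo,hod}. Since $c=0$, their mean velocities are
\begin{equation}
\langle\dot\chi\rangle=\ell_*:=\sqrt{C_*},\qquad
\langle\dot\phi\rangle=\Phi:=\ell_*+\frac{a}{v-1},\qquad
\langle\dot T\rangle=U:=v^4+\frac{2v^3}{v-1}+\frac{a^2u_0}{2}.
\label{means}
\end{equation}
The quantity $(v-1)^2C_*=\Delta+2v^2(v-1)^2$ increases with $v$ and exceeds $1$ for $v\ge v_0$. Hence $\Phi>0$, and $\Phi/\ell_*$ is strictly monotone on $I$. At the two ends of $I$ we have $u_0\to0$ and $u_0\to1$ respectively, and
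\begin{equation}
\lim_{v\to y}\frac U\Phi=y^3+a,\qquad
\lim_{v\to v_0}\frac U\Phi=\frac{\ell_0(v_0^2+v_0+2)}{4(1+\eta\,\mathrm{sgn}\,a)},
\label{limits}
\end{equation}
with $\ell_0$ and $\eta$ as in (\ref{const}). The second limit equals $b_2$ when $a<0$, and is less than $8$ when $a>0$. So, for $b>b_2$, there is a nondegenerate compact interval $J\subset I$ on which $U/\Phi<b$. All estimates below are uniform for $v\in J$.

Keep $L$ fixed and put $E^2=1-\epsilon$ with $\epsilon>0$ small. The function $V=N^2\Delta-r^2$ has a nondegenerate local minimum $V_{\min}$ near $r=v^2$, because $S_0:=R''(v^2)/2$ is positive for the unperturbed orbit. Choose $K=V_{\min}+\sigma$ with $\sigma>0$ small. Then $Q$ remains positive, and
\[
R=\Delta(V-K)=\epsilon\,(r_a-r)(r-r_p)(r-r_3)(r-r_4),\qquad r_4<r_3<r_p<r_a .
\]
As $\epsilon,\sigma\to0$, the roots $r_3$ and $r_p$ tend to $v^2$, with $r_p-r_3$ of exact order $\sqrt\sigma$. The root $r_4$ tends to a limit not larger than $r_+$. The sum of the roots is $2/\epsilon$, so $\epsilon r_a\to2$.

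The radial period $\Lambda=2\int_{r_p}^{r_a}dr/\sqrt R$ diverges only through the neighborhood of $r_p$, where $R$ is close to $S_0(r-r_p)(r-r_3)$. Thus $\Lambda\sim S_0^{-1/2}\ln(1/\sigma)$. For a function $f(r)$,
\[
\Lambda\langle f\rangle=\Lambda f(r_p)+2\int_{r_p}^{r_a}\frac{f(r)-f(r_p)}{\sqrt R}\,dr .
\]
We apply this to $f=N$ and $f=Er^2+2rN$. The integrand is uniformly bounded on bounded ranges of $r$, and $R=\epsilon(r_a-r)r^3[1+O(1/r)]$ for large $r$. For $f=N$ the last term is therefore bounded. For $f=Er^2+2rN$ it is asymptotic to
\[
2\int_0^{r_a}\sqrt{\frac{r}{\epsilon(r_a-r)}}\,dr=\pi r_a\epsilon^{-1/2}\sim2\pi\epsilon^{-3/2}.
\]
Replace $\sigma$ and $\epsilon$ by $X=S_0^{-1/2}\ln(1/\sigma)$ and $\xi=2\pi\epsilon^{-3/2}/X$. The polar averages depend continuously on $E$, $L$ and $Q$. So the mean advances per radial period are continuous functions of $(v,\xi,X)$, and they satisfy
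\begin{equation}
A_\chi:=\Lambda\langle\dot\chi\rangle\sim\ell_*X,\qquad
A_\phi:=\Lambda\langle\dot\phi\rangle\sim\Phi X,\qquad
A_T:=\Lambda\langle\dot T\rangle\sim(U+\xi)X
\label{adv}
\end{equation}
as $X\to\infty$, uniformly for $\xi$ in compact subsets of $(0,\infty)$.

Fix a nondegenerate compact interval $J'$ in the interior of the image of $J$ under $\Phi/\ell_*$. Let $j,k,p$ be positive integers with $j\beta/k\in J'$, and put $A=2\pi j\beta/p$. On the box $v\in J$, $\Gamma^{-1}\le\xi\le\Gamma$, $\Gamma^{-1}\le X/A\le\Gamma$, consider the three functions
\begin{equation}
\frac{A_\phi}{A_\chi}-\frac{j\beta}{k},\qquad \frac{A_T}{A_\phi}-b,\qquad \frac{A_\phi}{A}-1 .
\label{three}
\end{equation}
By (\ref{adv}), as $A\to\infty$ they become uniformly close to
\[
\frac{\Phi}{\ell_*}-\frac{j\beta}{k},\qquad \frac{U+\xi}{\Phi}-b,\qquad \frac{\Phi X}{A}-1 .
\]
Recall that $U/\Phi<b$ on $J$. For a sufficiently large fixed $\Gamma$, each of these has opposite signs, bounded away from zero, on the corresponding pair of faces of the box. The same is then true of (\ref{three}) for all $A$ larger than some $A_0$. The Poincar\'e-Miranda theorem \cite{kulpa} states that continuous functions with this sign property have a common zero. At that zero,
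\[
pA_\chi=2\pi k,\qquad pA_\phi=2\pi j\beta,\qquad pA_T=2\pi j\alpha .
\]
The first equation says that $p$ radial periods last exactly $k$ polar periods. Each of $\dot\phi$ and $\dot T$ is a function of $r$ plus a function of $z$, so their actual increments over this time are $pA_\phi$ and $pA_T$. By (\ref{ident}), \emph{every} geodesic in $[r_p,r_a]$ with these constants of motion is closed, whatever its initial phases.

For $a=0$ we use equatorial orbits. We take $v=2$, $Q=0$ and $L=\sqrt K$, which is consistent because $V$ does not depend on $L$. Now $\Phi=4$ and $U=32$. For $b>8$ the same argument applies, with the variable $v$, the integer $k$ and the first function in (\ref{three}) omitted.

These CTGs are stable. The roots $r_p$ and $r_a$ are simple, so $R<0$ at radii arbitrarily close to $[r_p,r_a]$ on both sides. Likewise $\Theta<0$ just above $u_0$. These strict inequalities survive small changes of $E$, $L$ and $Q$, and so they confine all nearby geodesics. The confined geodesics have bounded coordinate velocities and are therefore complete. The same argument applies to a circular orbit with $R''<0$. In particular the linearly stable circles of \cite{rl} are nonlinearly stable.

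We can also count and locate the stable CTGs. If $j,k,p$ have no common divisor, the geodesic first closes after $j$ turns around the string, and different such triples give different constants of motion. The admissible triples include all lattice points of an open cone, and a positive proportion of these have no common divisor. The same holds for the pairs $(j,p)$ when $a=0$. Each family covers all events with $r_p\le r\le r_a$ and $z^2\le u_0$, and $r_a\to\infty$ as $A\to\infty$. Finally, $J$ may be taken arbitrarily close to any end of $I$ at which the limit (\ref{limits}) is less than $b$. Near the end $y$ this makes $r_p$ close to $y^2$. Near the end $v_0$ it makes $r_p$ close to $v_0^2$ and $u_0$ close to $1$. In the other direction, (\ref{stableE}), (\ref{nlow}) and (\ref{retro}) give lower bounds for $r$ on every stable CTG.

Collecting these results and restoring the mass, we have proved the following for the exterior of (\ref{metric}), with $|a|<m$ and $\alpha,\beta>0$. Here $y$, $v_0$, $b_1$ and $b_2$ are given by (\ref{radii}) and (\ref{thresholds}), evaluated at $a/m$.
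\begin{itemize}
\item[(i)] \emph{A CTG exists if and only if $\alpha/\beta>mb_1$.}
\item[(ii)] \emph{A stable CTG exists if and only if $\alpha/\beta>mb_2$. For $mb_1<\alpha/\beta\le mb_2$, every CTG has constant $r$ and is exponentially unstable.}
\item[(iii)] \emph{Let $\alpha/\beta>mb_2$. For large $j$, the number of families of stable CTGs with distinct constants of motion and winding number at most $j$ is at least a positive constant times $j^3$ if $a\ne0$, and times $j^2$ if $a=0$.}
\item[(iv)] \emph{Let $\alpha/\beta>mb_2$, and put $r_c=my^2$ for $a\ge0$ and $r_c=mv_0^2$ for $a<0$. Every stable CTG lies in $r>r_c$, and infinitely many pass through each equatorial event with $r>r_c$. If $a<0$, or if $a>0$ and $\alpha/\beta\ge8m$, infinitely many pass through each event with $r>mv_0^2$, at any latitude.}
\end{itemize}

For the Schwarzschild hole the thresholds are $3\sqrt3\,m$ and $8m$. The existence condition of \cite{rl} is thus necessary for CTGs of any shape. Its stability condition is lowered from $6\sqrt6\,m\approx14.7m$ to $8m$, and cannot be lowered further. Stable CTGs are also not confined to the neighborhood of the string in which $g_{\varphi\varphi}>0$. They cover the whole equatorial region $r>4m$.

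For a counter-rotating hole the inclined orbits are essential. As $a\to-m$, the maximal equatorial frequency of \cite{wbs} would suggest the threshold $(6+5\sqrt2)m\approx13.07m$, while the true threshold (\ref{thresholds}) tends to about $10.07m$. The transition is abrupt. At $\alpha/\beta=mb_2$ there is no stable CTG, and for any larger value the stable CTGs fill exactly the region $r>mv_0^2$.

The stability proved here concerns changes of the initial data of a test particle in a fixed metric. We have not treated perturbations of the metric or the formation of the string, so these results do not contradict the Chronology Protection Conjecture \cite{hawking}. They show that instability of the orbits disposes of all CTGs in this family of spacetimes precisely when $\alpha/\beta\le mb_2$.

\end{document}
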